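\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Real-complex transition driven by quasiperiodicity: a gapless real band forces a one-sided potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex quasiperiodic potential whose Fourier modes all have the same sign can leave the real band $[-2,2]$ of a chain intact without $\PT$ symmetry. We prove the converse. At every irrational frequency and every coupling strength, a trigonometric polynomial potential with spectrum $[-2,2]$ is one-sided. The same holds for rational potentials under an explicit generic condition on the poles. For arbitrary rational potentials, we show that a gapless real phase exists at weak coupling if and only if the potential is one-sided, and that a real-complex transition then follows. The rigidity is arithmetic: it comes from the unit equation, and from the growth of the spectral moments in an absolute value for which $e^{2\pi i\alpha}$ leaves the unit circle.
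\end{abstract}

\maketitle

\section{Introduction}

Hermiticity guarantees that the energies of an isolated quantum system are real. Gain and loss remove this guarantee, and a real spectrum then needs an explanation. The best known one is parity-time ($\PT$) symmetry~\cite{Bender}. In disordered and quasiperiodic chains, reality is also tied to localization, as in the Hatano-Nelson model~\cite{Hatano} and in non-Hermitian Aubry-Andr\'e models with and without $\PT$ symmetry~\cite{Longhi,Liu1,Zhang}.

Which complex quasiperiodic potentials preserve a real band? Sarnak~\cite{Sarnak} and Boca~\cite{Boca} showed that the potential $\lambda e^{i(2\pi\alpha n+\theta)}$ has spectrum $[-2,2]$ for $|\lambda|\le1$ and an ellipse for $|\lambda|>1$; see Ref.~\cite{WYZ2} for extensions. Liu and Xia~\cite{LiuXia} found a real-complex transition, independent of $\theta$, for the rational potential $V/(1-ae^{i(2\pi\alpha n+\theta)})$. They proposed that it represents a universality class distinct from the $\PT$ symmetric one. The closest general result is due to Wang, You and Zhou~\cite{WYZ}. For Diophantine frequencies, they proved that a weak analytic potential with Fourier support in a cone has spectrum $[-2,2]$, whether or not it is $\PT$ symmetric. For one frequency, this means that the potential is \emph{one-sided}: all its modes have the same sign.

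These results supply members of the class, but do not say whether there are others. For real potentials this inverse question goes back to Borg~\cite{Borg}. For complex potentials the positivity behind Borg's theorem is lost. One-sided Hill operators have the free spectrum by a theorem of Gasymov~\cite{Gasymov}, and the converse is raised as an open problem in Refs.~\cite{WYZ,Papanicolaou}. Periodic chains have further complex potentials isospectral to zero~\cite{Faust}.

In this work we prove the converse for quasiperiodic chains with trigonometric polynomial or generic rational potentials (Theorem~\ref{t1}). No smallness, Diophantine condition or symmetry is assumed. We then determine, among all rational potentials, exactly those with a gapless real phase at weak coupling (Theorem~\ref{t2}).

\section{Model and the spectral moments}

Fix an irrational $\alpha$ and put $q=e^{2\pi i\alpha}$. On $\ell^2(\mathbb Z)$ we consider
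\begin{equation}\label{model}
(H\psi)_n=\psi_{n+1}+\psi_{n-1}+v(q^nz)\psi_n,\qquad z=e^{i\theta},
\end{equation}
where $v$ is a complex rational function without poles on the unit circle. On that circle write $v(z)=\sum_kc_kz^k$. A constant only translates the spectrum, so we always take $c_0=0$. We call $v$ \emph{one-sided} if $c_k=0$ for all $k<0$ or for all $k>0$, and \emph{two-sided} otherwise. Thus $v$ is one-sided exactly when all its poles on the Riemann sphere lie on one side of the circle.

A pole other than $0$ and $\infty$ will be called \emph{proper}. We call $v$ \emph{nondegenerate} if it is of one of two types.
\begin{itemize}
\item[(A)] There are proper poles on both sides of the circle, and the quotients $b'/b$, over all pairs of proper poles with $|b|<1<|b'|$, are distinct.
\item[(B)] There are proper poles on at most one side, and no quotient of two distinct proper poles is a root of unity.
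\end{itemize}
Poles may have any order. Every trigonometric polynomial is of type (B). The potential $V/(1-az)$ of Ref.~\cite{LiuXia}, with $0<|a|<1$, is nondegenerate. It remains so after adding any rational function whose poles lie in the unit disc or at $\infty$.

Let $\Sigma$ be the spectrum of $H$, and let $\av{\cdot}$ denote the average over $\theta$. The Lyapunov exponent is $L(E)=\lim_N N^{-1}\av{\log\|T_N(E,z)\|}$, where $T_N$ is the transfer matrix over $N$ sites. For $v=0$ it equals $g(E)=\log|(E+\sqrt{E^2-4})/2|\ge0$, which vanishes exactly on $[-2,2]$.

\begin{theorem}\label{t1}
Let $\alpha$ be irrational and $v$ nondegenerate.
\begin{itemize}
\item[(i)] $L(E)=g(E)$ for all large $|E|$ if and only if $v$ is one-sided.
\item[(ii)] If $\Sigma$ is contained in a real interval of length $4$, then $v$ is one-sided and $\Sigma=[-2,2]$.
\item[(iii)] If $v$ is of type (B), the same conclusion holds whenever $\Sigma$ is real, has finitely many gaps, and $L=0$ on $\Sigma$.
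\end{itemize}
\end{theorem}

Part (i) does not assume a real spectrum, so it also applies when a mobility edge is present.

We use the following standard facts; see Ref.~\cite{Avila} and Sec.~2 of Ref.~\cite{WYZ}. The set $\Sigma$ does not depend on $\theta$, and $E\notin\Sigma$ if and only if the transfer cocycle is uniformly hyperbolic. The function $L$ is nonnegative and subharmonic on $\mathbb C$, and it is positive and harmonic off $\Sigma$.

Define the moments $\mu_n=\av{(H^n)_{00}}$. The entry $(H^n)_{00}$ is a sum over closed walks of length $n$. Each step is either a hop, of weight $1$, or a stay at a site $j$, of weight $v(q^jz)$. The \emph{span} of a walk is the distance between its extreme sites. The averaged weight of a walk is unchanged by translation and by cyclic rotation of its steps.

Reflecting the walks shows that $\mu_n$ is invariant under $q\to1/q$. It is therefore also invariant under $v(z)\to v(1/z)$, which is the substitution behind the dual mapping of Ref.~\cite{LiuXia}. We call the moments \emph{free} if they equal those of $v=0$, namely $\mu_{2n}=\binom{2n}{n}$ and $\mu_{2n+1}=0$.

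\begin{lemma}\label{l1}
\begin{itemize}
\item[(a)] The moments are free if and only if $L=g$ for large $|E|$.
\item[(b)] If $v$ is one-sided, then the moments are free and $L\ge g$ on $\mathbb C$.
\item[(c)] If $\Sigma\subset[c-2,c+2]$, then $c=0$, $L=g$ on $\mathbb C$, and $\Sigma=[-2,2]$.
\item[(d)] If $\Sigma$ is real with finitely many gaps and $L=0$ on $\Sigma$, then $\sum_n\mu_nx^n$ is an algebraic function.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $H_N$ be the restriction of $H$ to the sites $0,\dots,N-1$. By unique ergodicity, $N^{-1}\operatorname{tr}H_N^n\to\mu_n$ uniformly in $\theta$. The entries of $T_N$ are, up to sign, determinants of $E-H$ on intervals of $N$, $N-1$ or $N-2$ sites. Expanding their logarithms gives
\begin{equation}\label{thouless}
L(E)=\log|E|-\operatorname{Re}\sum_{n\ge1}\frac{\mu_n}{nE^n},\qquad |E|>2+\max_{|z|=1}|v|,
\end{equation}
which proves (a).

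(b) Every nonempty product of translates of $v$ has zero average, so the moments are free. The inequality is Herman's argument~\cite{Herman}: $\log\|T_N(E,z)\|$ is subharmonic in $z$ on the pole-free side of the circle, and $v$ vanishes at its center, $0$ or $\infty$.

(c) The function $L(E)-g(E-c)$ is harmonic off the interval, including at $\infty$, where it vanishes. Its lower limits on the interval are nonnegative. By the minimum principle it is zero off the interval, and by subharmonicity $L(E)=g(E-c)$ everywhere. Hence $c=\mu_1=0$. Since $L>0$ off $\Sigma$, we get $\Sigma=[-2,2]$.

(d) Being nonnegative and upper semicontinuous, $L$ is continuous at its zeros. So $L$ is the Green function of the complement of $\Sigma$. There are no isolated points in $\Sigma$, because $L$ would extend harmonically, with a positive value, across such a point. For a finite union of intervals with endpoints $e_j$, the derivative $2\partial_EL=\sum_n\mu_nE^{-n-1}$ is a polynomial divided by $\prod_j(E-e_j)^{1/2}$.
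\end{proof}

For real $v$, the identity $\mu_2=2+\av{v^2}$ already shows that free moments force $v=0$. For complex $v$ no fixed number of moments is enough: the first $m$ moments of $z^m+z^{-1}$ are free.

\section{Rigidity of the real band}

Theorem~\ref{t1} rests on two propositions, one for each type.

\begin{proposition}\label{pA}
If $v$ is of type (A), its moments are not free.
\end{proposition}

\begin{proposition}\label{pB}
If $v$ is two-sided and of type (B), then $\sum_n\mu_nx^n$ is not algebraic. In particular, the moments are not free.
\end{proposition}

Indeed, these and Lemma~\ref{l1}(a,b) give part (i) of the theorem, and Lemma~\ref{l1}(c) then gives part (ii). In part (iii), Lemma~\ref{l1}(d) and Proposition~\ref{pB} show that $v$ is one-sided. Then $L\ge g$ forces $\Sigma\subset[-2,2]$, and part (ii) applies.

\subsection{Proof of Proposition~\ref{pA}}

The denominator $q^N-b'/b$ first enters the moments at order $2N+2$. We show that free moments would make all these denominators invertible in one finitely generated ring. This contradicts the Siegel-Mahler-Lang theorem~\cite{Lang}: \emph{a finitely generated subring of $\mathbb C$ contains only finitely many units $u$ such that $1-u$ is also a unit.}

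\emph{Step 1: the ring.} For $|X|=1$ let
\[
R(X)=\av{v(z)v(Xz)}=R_+(X)+R_+(1/X),\qquad R_+(X)=\sum_{k>0}c_kc_{-k}X^k .
\]
For large $k$, partial fractions give $c_k=\sum_{b'}P_{b'}(k)\,b'^{-k}$ and $c_{-k}=\sum_bP_b(k)\,b^k$. Here $b'$ and $b$ run over the outer and inner proper poles, and the polynomials $P_{b'},P_b$ are nonzero. Since the quotients $b'/b$ are distinct, $R_+$ is rational and its finite poles are exactly these quotients. They lie outside the circle, where $R_+(1/X)$ is holomorphic. So $R$ has a pole at every point of $\mathcal T=\{(b'/b)^{\pm1}\}$.

Write $R=A/B$ with coprime polynomials $A,B$, and choose polynomials $U,W$ with $UA+WB=1$. Let $\cO\subset\mathbb C$ be the ring generated by the following finitely many numbers:
\begin{itemize}
\item $q$, the proper poles, and the inverses of these;
\item the partial fraction coefficients of $v$, and the coefficients of $A,B,U,W$;
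\item $(q^j-t)^{-1}$ for $|j|\le1$ and $t\in\mathcal T$.
\end{itemize}
Assume that the moments are free. Then
\[
Z(x)=\exp\sum_{n\ge1}\frac{\mu_nx^n}{n}=\frac{1-\sqrt{1-4x^2}}{2x^2}\in\mathbb Z[[x]].
\]
We prove by induction that $q^j-t$ is a unit of $\cO$ for all $j\in\mathbb Z$ and $t\in\mathcal T$. Suppose that this holds for $|j|<N$, where $N\ge2$.

\emph{Step 2: walks of span less than $N$.} Let $\cA$ be the ring of rational functions generated over $\cO$ by $z^{\pm1}$ and all $(z-q^{-j}\beta)^{-1}$, where $0\le j<N$ and $\beta$ is a proper pole. It contains $v(q^jz)$ for $0\le j<N$. Let $\cA_+$ and $\cA_-$ consist of its elements with only positive, respectively only negative, Fourier modes. Each is closed under multiplication. We claim that
\begin{equation}\label{split}
\cA=\cA_-\oplus\cO\oplus\cA_+ .
\end{equation}
An element of $\cA$ has the form $P/(D_-D_+)$ with $P\in\cO[z]$. Here $D_-$ is a product of factors $z$ and $z-q^{-j}b$, and $D_+$ is a product of factors $z-q^{-j'}b'$. A factor of $D_-$ and a factor of $D_+$ differ by a unit of $\cO$, by the induction hypothesis. Hence $D_-$ and $D_+$ generate the unit ideal of $\cO[z]$. After division by the monic polynomial $D_-$, the element becomes $P_-/D_-+P_+/D_+$ with $P_\pm\in\cO[z]$ and $\deg P_-<\deg D_-$. The first term lies in $\cA_-$. The second lies in $\cO+\cA_+$, because $D_+(0)$ is a unit. This proves Eq.~\eqref{split}. In particular, $R(q^j)\in\cO$ for $0\le j<N$.

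Now let
\[
f=\frac{\det(1-xH_{N-1})}{\det(1-xH_N)}\in1+x\cA[[x]].
\]
Using Eq.~\eqref{split} at each order in $x$, we factor $f=f_-f_0f_+$ with $f_\pm\in1+x\cA_\pm[[x]]$ and $f_0\in1+x\cO[[x]]$. Since $\av{\log f_\pm}=0$,
\[
\log f_0=\av{\log f}=\sum_{n\ge1}\frac{x^n}{n}\av{\operatorname{tr}H_N^n-\operatorname{tr}H_{N-1}^n}.
\]
A walk of span $M$ fits into $N$ sites in $\max(N-M,0)$ ways. So the last average is exactly the contribution to $\mu_n$ of the walks of span less than $N$.

\emph{Step 3: the remaining walks.} It follows that $Z/f_0\in\cO[[x]]$, and that $\log(Z/f_0)$ counts the closed walks of span at least $N$, with a factor $x^n/n$. Such a walk has length $n\ge2N$. If $n\le2N+2<4N$, it is not a repetition of a shorter walk. Its $n$ rotations are then distinct and cancel the factor $1/n$.

At length $2N$ there is one rotation class. At length $2N+1$ there is exactly one stay, whose average is $c_0=0$. At length $2N+2$, a class without stays contributes $1$, and a class with stays at $j$ and $j'$ contributes $R(q^{|j-j'|})$. Exactly one class has $|j-j'|=N$. Hence
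\[
\log(Z/f_0)=x^{2N}+\bigl(R(q^N)+\gamma\bigr)x^{2N+2}+O(x^{2N+3}),\qquad\gamma\in\cO .
\]
Exponentiation does not change the coefficient of $x^{2N+2}$, so $R(q^N)\in\cO$. Therefore
\[
1/B(q^N)=U(q^N)R(q^N)+W(q^N)\in\cO .
\]
Each $t\in\mathcal T$ is a root of $B$, so $q^N-t$ divides $B(q^N)$ in $\cO$ and is a unit. So is $q^{-N}-t=-q^{-N}t\,(q^N-t^{-1})$. The induction is complete.

For fixed $t$, the numbers $u=q^N/t$ are distinct, and both $u$ and $1-u$ are units of $\cO$. This is the required contradiction. \qed

\subsection{Proof of Proposition~\ref{pB}}

Replacing $v(z)$ by $v(1/z)$ if necessary, we may assume that all proper poles lie outside the circle. Then
\[
v(z)=\sum_{k\ge-p}c_kz^k,\qquad p\ge1,\quad c_{-p}\ne0,\qquad m=\sup\{k:c_k\ne0\}\in[1,\infty].
\]
If $m=\infty$, then $c_k=\sum_iP_i(k)\beta_i^k$ for large $k$, where the $1/\beta_i$ are the proper poles and the polynomials $P_i$ are nonzero.

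Let $F$ be the field generated by $q$, the proper poles and the partial fraction coefficients of $v$. We use Lemma~4.1 of Tits~\cite{Tits}: \emph{given an element of infinite multiplicative order in a finitely generated field, the field embeds in a local field in which that element has absolute value different from $1$.} Apply this to $q$, and call the absolute value $|\cdot|_*$. It may be archimedean or not. By the symmetry $q\to1/q$, we may assume $\omega=|q|_*>1$. We shall prove
\begin{equation}\label{growth}
\limsup_{n\to\infty}\,n^{-2}\log|\mu_n|_*>0 .
\end{equation}

This suffices, by Eisenstein's classical argument. A series in $F[[x]]$ that is algebraic over $\mathbb C(x)$ is algebraic over $F(x)$, by linear algebra. After subtracting a polynomial and dividing by a power of $x$, it solves an equation $f=xP(x,f)$ with $P\in F[x,f]$. By the implicit function theorem it then has a positive radius of convergence for $|\cdot|_*$, contrary to Eq.~\eqref{growth}.

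As for the Hofstadter model~\cite{Ouvry}, the moments count lattice loops weighted by area. Since $\omega>1$, nearly rectangular loops dominate. The resulting form, a theta function times partition factors from the corners, is known for lattice polygons from Prellberg and Owczarek~\cite{Prellberg}. Here we must also exclude cancellation between the weights. Below, $C,\eta>0$ are constants independent of $n$ that may change from line to line, and $n$ is large.

\emph{Step 1: words.} Expand each stay in Fourier modes. Then $\mu_n$ is a finite sum over words of length $n$ whose letters are hops or nonzero integers $k\in[-p,m]$. The hops form a closed walk, and the integers sum to zero. A word has weight $q^S\prod c_k$, where $S=\sum kj$ and $j$ is the site at which the letter $k$ occurs. In particular $\mu_n\in F$.

Translate the walk so that its sites are $0,\dots,M$, and let $K$ be the sum of the positive letters. Then
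\[
S=MK-D,\qquad D=\sum_{k>0}k(M-j)+\sum_{k<0}|k|j\ge0 .
\]
Put $\kappa=1/p+1/m$, with $1/\infty=0$. Let $\chi=0$ if $m<\infty$ and $\chi=1$ if $m=\infty$. We consider only $n=2r+\chi$ with $r$ an integer. For a word with $K>0$ that has $h$ hops, $n_+$ positive letters and $n_-$ negative letters, define
\begin{equation}\label{slack}
s=2r-2M-\kappa K=(h-2M)+\Bigl(n_--\frac Kp\Bigr)+\Bigl(n_+-\frac Km-\chi\Bigr).
\end{equation}
Each of the three brackets is nonnegative. With $K_0=r/\kappa$ we obtain
\begin{equation}\label{area}
S=\frac{r^2}{2\kappa}-\frac\kappa2(K-K_0)^2-\frac{sK}2-D .
\end{equation}
Let $d$ be the least positive integer that is divisible by $p$, is divisible by $m$ if $m<\infty$, and makes $\sigma=\kappa d/2$ an integer. Then $s\in d^{-1}\mathbb Z$, and $s=0$ implies $d\mid K$.

Call the letter $-p$, and the letter $m$ if it is finite, \emph{ordinary}. By Eq.~\eqref{slack}, a word has at most $C(1+s)$ other integer letters. Put $\rho_-=|c_{-p}|_*^{1/p}$. Put $\rho_+=|c_m|_*^{1/m}$ if $m<\infty$, and $\rho_+=\max_i|\beta_i|_*$ otherwise. An ordinary letter has $|c_k|_*=\rho_\pm^{|k|}$, according to its sign. Any other letter has $|c_k|_*\le n^C\rho_\pm^{|k|}$, since $|k|\le pn$. So, with $\rho=\rho_+\rho_-$,
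\begin{equation}\label{coef}
\prod|c_k|_*\le\rho^Kn^{C(1+s)} .
\end{equation}
We call a quantity \emph{negligible} if its absolute value is $O(\omega^{r^2/(2\kappa)}\rho^{K_0}e^{-\eta n})$.

\emph{Step 2: negligible words.} Call a word \emph{central} if $|K-K_0|\le K_0/2$ and $M\ge r/8$. If the first condition holds and the second fails, then $s>r/4$. So by Eq.~\eqref{area}, every noncentral word has $S\le r^2/(2\kappa)-\eta n^2$; this includes $K=0$, where $S=0$. The sum of $\prod|c_k|_*$ over all words is at most $(2+\sum_k|c_k|_*\delta^k)^n\le C^n$, for a small fixed $\delta>0$. Hence the noncentral words are negligible.

For central words with given $K$ and $s$, and hence given $M$, we claim that
\begin{equation}\label{count}
\sum\omega^{-D/2}\le n^{C(1+s)} .
\end{equation}
At the cost of a factor $n$, rotate the word so that it starts with a hop out of site $0$. Its sequence of hops is determined by the first arrival at $M$, the positions of the backward hops before that time, and those of the forward hops after it. There are $(h-2M)/2\le s/2$ such hops, so there are at most $n^{C(1+s)}$ sequences. The same bound holds for the positions and values of the integer letters that are not ordinary. We drop their contribution to $D$.

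It remains to insert a string of ordinary letters in the slot after each hop. A slot at site $j$ contributes at most
\[
\sum_{i=0}^n\xi_j^{\,i},\qquad \xi_j=\omega^{-j/2}+\omega^{-(M-j)/2}.
\]
This is at most $2(n+1)$, because $\xi_j\le1+\omega^{-M/4}$ and $M\ge r/8$. Apart from $h-2M\le s$ extra slots, each site has at most two. Moreover $\sum_j\xi_j\le C$. So only boundedly many $j$ have $\xi_j>1/2$, and $\prod(1-\xi_j)^{-2}\le C$ over the others. This proves Eq.~\eqref{count}.

Now combine Eqs.~\eqref{area}--\eqref{count} with the bounds
\[
\sum_K\rho^K\omega^{-\kappa(K-K_0)^2/2}\le C\rho^{K_0},\qquad
\sum_{s\ge1/d}n^{C(1+s)}\omega^{-sK_0/4}=O(e^{-\eta n}).
\]
They show that the central words with $s>0$ are negligible. For any fixed $\epsilon>0$, so are those with $s=0$ and $D>\epsilon n$, since then $\omega^{-D}\le\omega^{-\epsilon n/2}\omega^{-D/2}$.

\emph{Step 3: the main term.} Fix $\epsilon$ so that $\epsilon n<\min\{r/16,K_0/(2d)\}$, and consider central words with $s=0$ and $D\le\epsilon n$. They have $K=dt$ and $M=r-\sigma t$ for an integer $t$. Cyclically, the walk goes straight from $0$ to $M$ and back, so each word has $n$ distinct rotations. All negative letters equal $-p$ and lie at sites $j<M/2$. If $m<\infty$, all positive letters equal $m$ and lie at sites $j>M/2$. If $m=\infty$, there is a single positive letter $K$, and it lies at site $M$ because $D<K$.

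A rotation class is therefore specified by the number of letters in each of the two slots at each interior site. The remaining letters sit at the two ends. Every choice with $D\le\epsilon n$ occurs, since it uses at most $D<K/d$ letters. So the number of classes with given $t$ and $D$ is the coefficient of $X^D$ in
\[
\Pi(X)=\prod_{j\ge1}(1-X^{pj})^{-2}(1-X^{mj})^{-2},
\]
where the second factor is omitted if $m=\infty$. The sum of $q^{-D}$ over these classes is $\Pi(1/q)+O(e^{-\eta n})$, and $\Pi(1/q)\ne0$ in the local field.

The product of the coefficients is $c_{-p}^{dt/p}c_m^{dt/m}$ if $m<\infty$. If $m=\infty$, then $d=2p$ and the product is $c_{-p}^{2t}c_{2pt}$. In both cases it has, for large $t$, the form
\[
a(t)=\sum_iA_i(t)\,y_i^t,\qquad\max_i|y_i|_*=\rho^d,
\]
with nonzero polynomials $A_i$ and distinct nonzero $y_i$. For $m=\infty$ we have $y_i=c_{-p}^2\beta_i^{2p}$, and these are distinct by condition (B). We use this formula to define $a(t)$ for all $t\in\mathbb Z$. The terms with $|dt-K_0|>K_0/2$ in the next sum are negligible, so with $Q=q^d$,
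\begin{equation}\label{main}
\mu_n=n\,\Pi(1/q)\sum_{t\in\mathbb Z}a(t)\,Q^{t(r-\sigma t)}+\text{negligible}.
\end{equation}

\emph{Step 4: the main term does not cancel.} Take $r=2\sigma l+\nu$ with $\nu\in\{0,1\}$, and write $t=l+u$. Then
\[
t(r-\sigma t)=\sigma l^2+\nu l+\nu u-\sigma u^2,\qquad K_0=dl+O(1),\qquad \frac{r^2}{2\kappa}=d(\sigma l^2+\nu l)+O(1).
\]
Since $|n|_*\ge n^{-C}$, Eq.~\eqref{main} becomes
\begin{equation}\label{final}
\frac{\mu_n}{n\,\Pi(1/q)\,Q^{\sigma l^2+\nu l}}=\sum_iB_i(l)\,y_i^l+O(\rho^{dl}e^{-\eta l}),\qquad
B_i(l)=\sum_{u\in\mathbb Z}A_i(l+u)\,y_i^uQ^{\nu u-\sigma u^2}.
\end{equation}
Each $B_i$ is a polynomial. Its coefficient of degree $\deg A_i$ is the leading coefficient of $A_i$ times $\vartheta(y_iQ^\nu)$, where, by Jacobi's triple product,
\[
\vartheta(y)=\sum_{u\in\mathbb Z}y^uQ^{-\sigma u^2}
=\prod_{j\ge1}(1-Q^{-2\sigma j})(1+yQ^{-\sigma(2j-1)})(1+y^{-1}Q^{-\sigma(2j-1)}).
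\]
The quotient of two zeros of $\vartheta$ is an even power of $Q$. Hence $y$ and $yQ$ are never both zeros.

Choose $i$ with $|y_i|_*=\rho^d$, and then $\nu$ with $\vartheta(y_iQ^\nu)\ne0$. Then $B_i\ne0$. The generating function in $l$ of the main term in Eq.~\eqref{final} is thus rational with a pole at $1/y_i$. So the $l$th root of the absolute value of that term has upper limit at least $\rho^d$, and the term dominates the error along a subsequence. Along it, $\log|\mu_n|_*\ge d\sigma l^2\log\omega-Cl$. This proves Eq.~\eqref{growth}. \qed

\section{Real-complex transition}

We now vary the coupling, which lets us drop the nondegeneracy condition. Let $\Sigma_\lambda$ be the spectrum for the potential $\lambda v$, with $\lambda\in\mathbb C$.

\begin{theorem}\label{t2}
Let $\alpha$ be irrational, and let $v\ne0$ be any rational function with $c_0=0$ and no poles on the unit circle.
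\begin{itemize}
\item[(i)] If $v$ is one-sided, then $\Sigma_\lambda=[-2,2]$ for small $|\lambda|$, and $\Sigma_\lambda\not\subset\mathbb R$ for large $|\lambda|$. At every coupling, all energies with $L(E)=0$ are real.
\item[(ii)] If $v$ is two-sided, then $\Sigma_\lambda=[-2,2]$ for only finitely many $\lambda$. For all sufficiently small $\lambda\ne0$, the set $\Sigma_\lambda$ is not a real interval.
\item[(iii)] If $v$ is two-sided and of type (B), then for all sufficiently small $\lambda\ne0$, the set $\Sigma_\lambda$ either is not real or has infinitely many gaps.
\end{itemize}
\end{theorem}

The new content is in (ii) and (iii). Part (i) is the direction treated in Refs.~\cite{Sarnak,LiuXia,WYZ}, and we include a short proof by standard methods to complete the dichotomy.

We need two lemmas. For Laurent polynomials, the first is the one-variable theorem of Duistermaat and van der Kallen~\cite{DvdK}. Its proof follows the monodromy approach of that paper and of Pakovich~\cite{Pakovich}.

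\begin{lemma}\label{l2}
If $v$ is rational and two-sided, then $\av{v^n}\ne0$ for some $n\ge1$.
\end{lemma}

\begin{proof}
Suppose not, so that $\av{(E-v)^{-1}}=1/E$ for large $E$. On a small disc far from the origin, let $z_i(E)$ be the solutions of $v(z)=E$. Let $I$ and $J$ index those inside and outside the unit circle. Both sets are nonempty, so $\tau=|I|/(|I|+|J|)$ lies in $(0,1)$. The residue theorem and the formula for the product of the roots give
\[
\sum_{i\in I}\frac{z_i'}{z_i}=\frac1{E-v(0)}-\frac1E,\qquad
\sum_{i\in I\cup J}\frac{z_i'}{z_i}=\frac1{E-v(0)}-\frac1{E-v(\infty)},
\]
where a term with an infinite value of $v$ is zero.

The Galois group $\Gamma$ of $v(z)=E$ over $\mathbb C(E)$ permutes the $z_i$ transitively. Averaging over $\Gamma$ shows that the first sum is $\tau$ times the second. Thus
\[
\frac1E=\frac{1-\tau}{E-v(0)}+\frac{\tau}{E-v(\infty)},
\]
which forces $v(0)=v(\infty)=0$. Both sums then vanish, so $C_I=\prod_Iz_i$ and $C_J=\prod_Jz_i$ are nonzero constants. Multiplying the conjugates of $C_I$ gives $C_I^{|\Gamma|}=(C_IC_J)^{\tau|\Gamma|}$, hence $|C_I|^{1-\tau}=|C_J|^\tau$. This contradicts $|C_I|<1<|C_J|$.
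\end{proof}

The second lemma is a standard consequence of Avila's global theory~\cite{Avila}. Let $L(E,y)$ be the Lyapunov exponent for the potential $\lambda v(e^yz)$. On a pole-free annulus, it is convex in $y$ with integer slopes. If $L(E,0)>0$ and $L(E,y)$ is affine near $y=0$, then the cocycle is uniformly hyperbolic.

\begin{lemma}\label{l3}
For all sufficiently small $|\lambda|$, we have $L=0$ on $\Sigma_\lambda$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that $v$ has no poles with $|\log|z||\le\delta$. Every $E\in\Sigma_\lambda$ is within $O(|\lambda|)$ of $[-2,2]$, where the free transfer matrices satisfy $\|T_N\|\le CN$. Taking first $N$ large and then $\lambda$ small, subadditivity gives $0\le L(E,y)<\delta/2$ for $|y|\le\delta$. By convexity, the slopes on $|y|\le\delta/2$ have modulus less than $1$, so they vanish. If $L(E)$ were positive, the cocycle would be uniformly hyperbolic, contrary to $E\in\Sigma_\lambda$.
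\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
(i) By Lemma~\ref{l1}(b), $L(E)=0$ implies $E\in[-2,2]$. For small $\lambda$, Lemmas~\ref{l3} and~\ref{l1}(c) then give $\Sigma_\lambda=[-2,2]$.

For large $\lambda$, we may assume that $v$ is holomorphic in the disc. If $\Sigma_\lambda$ is real, the identity $L=g$ continues from infinity to the whole plane, so $L(0)=0$. Circular means of subharmonic functions increase with the radius, so $L(0,y)=0$ for all $y<0$. Fix $y<0$ such that $v$ has no zero on $|z|=e^y$. Once $|\lambda v|>2$ on that circle, the corresponding operator is invertible and $L(0,y)>0$. So $\Sigma_\lambda$ cannot be real.

(ii) The moment $\mu_n$ is a polynomial in $\lambda$. Its constant term is the free moment, and its coefficient of $\lambda^n$ is $\av{v^n}$. By Lemma~\ref{l2}, the moments are free for only finitely many $\lambda$. Lemma~\ref{l1}(a,c) gives the first claim.

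If $\lambda$ is small and $\Sigma_\lambda$ is a real interval, then $L$ is its Green function, by Lemma~\ref{l3} and the proof of Lemma~\ref{l1}(d). By Eq.~\eqref{thouless} the interval has capacity $1$, hence length $4$, so it is $[-2,2]$. The first claim excludes this for small $\lambda\ne0$.

(iii) This follows from Lemma~\ref{l3} and Theorem~\ref{t1}(iii).
\end{proof}

\section{Summary}

We have identified, among rational quasiperiodic potentials, the class to which the model of Liu and Xia belongs. At every irrational frequency, a gapless real phase at weak coupling occurs exactly for one-sided potentials, irrespective of $\PT$ symmetry. For trigonometric polynomials and all other nondegenerate rational potentials, the spectrum $[-2,2]$ at a single coupling, of any size, already forces one-sidedness. For these potentials, the sufficient condition of Wang, You and Zhou is therefore also necessary.

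For a degenerate two-sided rational potential, our results leave finitely many couplings undecided. They do not cover general analytic potentials, and they do not classify real spectra with infinitely many gaps.

\end{document}
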